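\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grp}{\mathfrak{G}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\irr}{\mathcal{I}}
\newcommand{\proj}{\mathcal{P}_{\mathfrak{G}}}
\newcommand{\fix}{\mathcal{W}_{\mathfrak{G}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Group Symmetry and Covariance Rates:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
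When a Gaussian model is invariant under a group of permutations, averaging the sample covariance over the group improves its accuracy. Shah and Chandrasekaran quantified this improvement in the spectral, Frobenius and $\ell_\infty$ norms. We derive all three rates from one Chernoff bound for a linear functional of the error. The $\ell_\infty$ rate comes from testing the error against the adjacency matrix of an orbit. The spectral rate comes from testing it in a single random direction. The proof needs no random matrix theorem, no net, and no information about the joint law of the irreducible blocks. It gives the original statements in full, with their numerical constants and prefactors.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sample covariance matrix is unreliable when there are fewer observations than variables, and accurate estimation then depends on prior knowledge of the model. One useful kind of knowledge is \emph{symmetry}:
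\[
\Pi_g\Sigma\Pi_g^T=\Sigma\qquad\text{for all } g\in\grp,
\]
where $\grp$ is a known group of permutations of the variables. The natural estimator $\hat\Sigma$ is then the average of the sample covariance over $\grp$. The main result of Shah and Chandrasekaran \cite[Theorems 3.1--3.3]{SC} bounds the error $\Delta=\hat\Sigma-\Sigma$ in three norms, in terms of parameters of the group.

This paper gives a simpler proof of that result. The idea is visible in a small example. If $\grp$ is transitive on the $p$ variables, then the diagonal of $\Delta$ is constant, so
\[
\Delta_{11}=\Tr(e_1e_1^T\Delta)=\Tr(p^{-1}I\,\Delta).
\]
The fluctuations of $\Tr(A\Delta)$ are controlled by the norms of the \emph{test matrix} $A$, and $p^{-1}I$ has much smaller norms than $e_1e_1^T$. In general, symmetry forces the entries and the eigenvalues of $\Delta$ to repeat, and we spread the test matrix evenly over the repetitions.

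The proof in \cite{SC} consists of two separate arguments.
\begin{itemize}
\item Spectral norm: The repeated copies of an irreducible block are treated as independent Gaussian samples, and a bound on the singular values of real Gaussian matrices \cite[Theorem II.13]{DS} is applied. That bound rests on Gaussian comparison inequalities and concentration of measure. The reduction also needs the distinction between real, complex and quaternionic representations, because the copies need not be real or independent (Remark~\ref{rem:compare}).
\item $\ell_\infty$ norm: The variables are normalized, and each product is written as a difference of squares. The two resulting sums are then analyzed through incidence matrices, in a sequence of five lemmas.
\end{itemize}

Our proof has three steps. First, we bound $\Tr(A\Delta)$ for a fixed $A$, using the moment generating function of a squared normal variable. Second, we apply this bound to an orbit, which gives the $\ell_\infty$ rate at once. Finally, we apply it to a random direction in a block. A random unit vector in $\C^s$ has three quarters or more of its squared length along a given eigenvector with probability exactly $4^{1-s}$, and this gives the spectral rate. The arguments in \cite{SC} yield prefactors larger than the stated ones, by a factor of $2$ in the spectral norm and $4$ in the $\ell_\infty$ norm. We obtain the stated prefactors. For the $\ell_\infty$ norm this takes one further short lemma, which plays no role in the rate.

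We now describe the earlier work on which we draw. The structure theory of invariant Gaussian models is due to Andersson \cite{Andersson}. Robust and shrinkage versions of group averaging are studied in \cite{STW,Thornton}. The computation in Lemma~\ref{lem:test} is the classical one behind the Gaussian Hanson--Wright and Laurent--Massart inequalities \cite{HW,LM}; see \cite{Moshksar} for refinements. We claim no novelty for it. Detecting a matrix norm with a random vector is also an established idea, used by Dixon \cite{Dixon} and by Sankar, Spielman and Teng \cite{SST}. Closest to our use of it is the work of Liu, Power and Chen \cite{LPC}, who replace nets by a spherical average of the moment generating function for sub-Gaussian vectors and matrices. Zhivotovskiy \cite{Zh} bounds sample covariances by a related variational method. The appendix uses Stein's integration by parts \cite{Stein}, in the manner of Nourdin and Viens \cite{NV}. Our contribution is to combine the test matrices with the exact cap probability, so that these elementary tools give the whole result with its constants.

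Section~\ref{sec:models} defines the model and the group parameters. Section~\ref{sec:rates} states and proves the rates, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app} treats the $\ell_\infty$ prefactor.

\subsection{Notation}
We write $\|M\|$ for the spectral norm, $\|M\|_F$ for the Frobenius norm and $M^*$ for the conjugate transpose of a matrix $M$. The relation $M\succeq M'$ means that $M-M'$ is positive semidefinite. The indicator of an event $E$ is $\one(E)$. For $u\ge0$ we put
\[
h(u)=u-\log(1+u)=\int_0^u\frac{y}{1+y}\,dy .
\]
The denominator in the integral lies between $1$ and $2\max\{1,u\}$, so
\begin{equation}\label{eq:h}
\tfrac14\min\{u^2,u\}\le h(u)\le\tfrac12u^2 .
\end{equation}
Results of \cite{SC} are numbered as in the arXiv version.

\section{Symmetric Models}\label{sec:models}

\subsection{Groups and invariant matrices}
Let $\grp$ be a group of permutations of $\{1,\dots,p\}$, with permutation matrices $\Pi_g$. The \emph{fixed point subspace} $\fix$ consists of the real matrices that commute with every $\Pi_g$. The map
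\[
\proj(M)=\frac1{|\grp|}\sum_{g\in\grp}\Pi_gM\Pi_g^T
\]
takes values in $\fix$ and fixes $\fix$ pointwise. Replacing $g$ by $g^{-1}$ shows that it is self-adjoint for the trace inner product. It is therefore the orthogonal projection onto $\fix$. It clearly preserves positive semidefiniteness.

\subsection{Group theoretic parameters}
Let $\vartheta_i$, $i\in\irr$, be the inequivalent irreducible representations of $\grp$ that occur in $\C^p$. Let $m_i$ be the dimension of $\vartheta_i$, and let $s_i$ be the number of times it occurs. Thus $T^*\Pi_gT=\bigoplus_i\vartheta_i(g)\otimes I_{s_i}$ for a fixed unitary matrix $T$. By Schur's lemma \cite{Serre}, an intertwiner from $\vartheta_i$ to $\vartheta_j$ is scalar if $i=j$ and zero otherwise. So every $M\in\fix$ has the form
\begin{equation}\label{eq:blocks}
T^*MT=\bigoplus_{i\in\irr}I_{m_i}\otimes B_i,\qquad B_i\in\C^{s_i\times s_i}.
\end{equation}
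In words, a block of size $s_i$ is repeated $m_i$ times. These are the parameters of \cite{SC}; see also the erratum \cite{SCerr}. We use no property of $T$ other than unitarity and \eqref{eq:blocks}, so a real decomposition of this form would serve equally well.

The \emph{edge orbit} $\orb(i,j)$ is the set of unordered pairs $\{g(i),g(j)\}$, $g\in\grp$, where $i=j$ is allowed. Its \emph{degree} is
\[
d_{ij}=\max_k\,\bigl|\{l:\{k,l\}\in\orb(i,j)\}\bigr| .
\]
We also put $\orb=\min_{i,j}|\orb(i,j)|$ and $\orb_d=\min_{i,j}|\orb(i,j)|/d_{ij}$, and we let $n_\orb$ be the number of distinct edge orbits.

\begin{example}
For the cyclic shifts, $T$ is the Fourier matrix and $s_i=m_i=1$ for all $i$. For the full symmetric group there are two scalar blocks, repeated $1$ and $p-1$ times. In this case $|\orb(1,2)|=p(p-1)/2$ and $d_{12}=p-1$.
\end{example}

\subsection{The covariance model}
Throughout, $X^{(1)},\dots,X^{(n)}$ are independent samples from $\mathcal N(0,\Sigma)$, where $\Sigma\in\fix$ and $\|\Sigma\|\le\psi$ for some $\psi>0$. We set
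\[
\Sigma^n=\frac1n\sum_{k=1}^nX^{(k)}{X^{(k)}}^T,\qquad
\hat\Sigma=\proj(\Sigma^n),\qquad
\Delta=\hat\Sigma-\Sigma=\proj(\Sigma^n-\Sigma).
\]
The error $\Delta$ is real and symmetric, and it lies in $\fix$. Since $\hat\Sigma\succeq0$, we also have $\Delta\succeq-\psi I$.

\section{Rates of convergence}\label{sec:rates}

All the rates come from the following scalar bound.

\begin{lemma}\label{lem:test}
Let $A\in\C^{p\times p}$ be Hermitian, and let $v,b>0$ satisfy $v\ge\psi^2\|A\|_F^2/n$ and $b\ge\psi\|A\|/n$. Then for all $t>0$,
\[
\Prob\bigl(|\Tr(A\Delta)|\ge t\bigr)\le2\exp\left(-\frac{v}{2b^2}\,h\Bigl(\frac{bt}{v}\Bigr)\right).
\]
\end{lemma}

\begin{proof}
We have $Z:=\Tr(A\Delta)=\Tr\bigl(Q(\Sigma^n-\Sigma)\bigr)$, where $Q=\proj\bigl(\frac12(A+A^T)\bigr)$. The real symmetric matrix $Q$ is an average of matrices with the same singular values as $A$. Hence $\|Q\|\le\|A\|$ and $\|Q\|_F\le\|A\|_F$. Write each sample as $\Sigma^{1/2}$ times a standard normal vector, and diagonalize $\Sigma^{1/2}Q\Sigma^{1/2}/n$. If the numbers $a_k$ list its eigenvalues $n$ times over, then
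\begin{equation}\label{eq:chi}
Z=\sum_ka_k(\xi_k^2-1),\qquad\sum_ka_k^2\le v,\qquad|a_k|\le b,
\end{equation}
with independent standard normal variables $\xi_k$. Since $\Ex e^{y\xi_k^2/2}=(1-y)^{-1/2}$ for $y<1$, we get for $0\le\theta<1$
\[
\log\Ex e^{\pm\theta Z/(2b)}
=\sum_k\sum_{r\ge2}\frac{(\pm\theta a_k/b)^r}{2r}
\le\frac{v}{2b^2}\bigl(-\log(1-\theta)-\theta\bigr).
\]
Apply Markov's inequality to each sign, with $\theta=bt/(v+bt)$.
\end{proof}

\subsection{Rates in the spectral and Frobenius norms}

The next two theorems are Theorems 3.1 and 3.2 of \cite{SC}, with $|\irr|/2$ in place of $|\irr|$.

\begin{theorem}\label{thm:spectral}
If $0<\delta\le8\psi$ and $n\ge\max_{i\in\irr}\frac{64s_i\psi^2}{m_i\delta^2}$, then
\[
\Prob\bigl(\|\hat\Sigma-\Sigma\|\ge\delta\bigr)\le\frac{|\irr|}{2}\exp\left(-\frac{n\min_{i\in\irr}m_i\,\delta^2}{128\psi^2}\right).
\]
\end{theorem}

\begin{proof}
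Rescale so that $\psi=1$. Let $B$ be one of the blocks of $\Delta$ in \eqref{eq:blocks}, of size $s$ and repeated $m$ times. It is Hermitian, and $B\succeq-I$. Put $t=t(\delta)=\frac14(3\delta-\min\{\delta,1\})$, an increasing function of $\delta$.

\emph{A fixed direction.} Let $w\in\C^s$ be a unit vector. Then $w^*Bw=\Tr(A\Delta)$, where $T^*AT$ equals $ww^*/m$ on each of the $m$ copies of the block and is zero elsewhere. Since $\|A\|=\|A\|_F^2=1/m$, Lemma~\ref{lem:test} with $v=b=1/(nm)$ gives
\begin{equation}\label{eq:fixed}
\Prob(|w^*Bw|\ge t)\le2e^{-nm\,h(t)/2}.
\end{equation}

\emph{A random direction.} By Fubini's theorem, \eqref{eq:fixed} remains true when $w$ is a normalized standard complex Gaussian vector, independent of the samples. Condition on the samples, and let $u$ be a unit eigenvector of $B$ whose eigenvalue has modulus $\|B\|$. In an orthonormal basis starting with $u$, the squared moduli of the Gaussian coordinates are independent standard exponential variables $E_1,\dots,E_s$. So the event $|u^*w|^2\ge\frac34$ has conditional probability
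\[
\Prob\bigl(E_1\ge3(E_2+\dots+E_s)\bigr)=\Ex e^{-3(E_2+\dots+E_s)}=4^{1-s}.
\]
Because $B\succeq-I$, every eigenvalue of sign opposite to that of $u^*Bu$ has modulus at most $\min\{\|B\|,1\}$. On the event above, therefore,
\[
|w^*Bw|\ge\tfrac34\|B\|-\tfrac14\min\{\|B\|,1\}=t(\|B\|).
\]
Together with \eqref{eq:fixed}, this shows that
\begin{equation}\label{eq:block}
4^{1-s}\,\Prob(\|B\|\ge\delta)\le2e^{-nm\,h(t)/2}.
\end{equation}

\emph{The constants.} We claim that $\sqrt{h(t(\delta))}\ge\sqrt{0.059}\,\delta$ for $0\le\delta\le8$. The function $\sqrt h$ is concave, since $2h(y)h''(y)-h'(y)^2=(2h(y)-y^2)/(1+y)^2\le0$ by \eqref{eq:h}. Also $t(\delta)$ is affine on $[0,1]$ and on $[1,8]$. So it suffices to check $\delta=0,1,8$, where
\[
h(0)=0,\qquad h(1/2)>0.09,\qquad h(23/4)>3.8>64\cdot0.059 .
\]
By hypothesis $s\le nm\delta^2/64$, and $\log4<1.388$. Hence \eqref{eq:block} gives
\[
\Prob(\|B\|\ge\delta)\le\frac12\exp\left(\frac{nm\delta^2}{64}\,(\log4-1.888)\right)\le\frac12\exp\left(-\frac{nm\delta^2}{128}\right).
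\]
Since $\|\Delta\|$ is the largest of the norms of its $|\irr|$ blocks, the union bound completes the proof.
\end{proof}

\begin{theorem}\label{thm:frob}
Under the hypotheses of Theorem~\ref{thm:spectral},
\[
\Prob\bigl(\|\hat\Sigma-\Sigma\|_F\ge\delta\sqrt p\bigr)\le\frac{|\irr|}{2}\exp\left(-\frac{n\min_{i\in\irr}m_i\,\delta^2}{128\psi^2}\right).
\]
\end{theorem}

\begin{proof}
As in \cite{SC}, use $\|\Delta\|_F\le\sqrt p\,\|\Delta\|$.
\end{proof}

\begin{remark}\label{rem:compare}
The proof never asks how the copies of a block are related probabilistically, and they can be dependent. For example, let the quaternion group act on itself, and consider its block with $s=m=2$. The two parts of $T^*X^{(k)}$ belonging to this block can be written as $(\alpha,\beta)$ and $(-\bar\beta,\bar\alpha)$, so each determines the other.

The textbook net argument \cite[Chapter 4]{Vershynin} could replace the random direction, but it does not give the stated constants. It uses $9^{2s}$ points of $\C^s$ and the threshold $\delta/2$. When $nm\delta^2=64s$ we have $nm\,h(\delta/2)/2\le4s<\log9^{2s}$, so the resulting bound exceeds $1$.
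\end{remark}

\subsection{Rates in the $\ell_\infty$ norm}

\begin{theorem}\label{thm:entry}
Fix $i,j$ and $t>0$, and put
\[
x=n|\orb(i,j)|\,\min\left\{\frac{t^2}{\psi^2},\frac{t}{\psi d_{ij}}\right\}.
\]
Then $\Prob(|\hat\Sigma_{ij}-\Sigma_{ij}|>t)\le\min\{2e^{-x/8},e^{-x/384}\}$. In particular, with $C_1=1/(384\psi^2)$ and $C_2=1/(384\psi)$,
\[
\Prob\bigl(|\hat\Sigma_{ij}-\Sigma_{ij}|>t\bigr)\le\max\left\{\exp\bigl(-C_1n|\orb(i,j)|t^2\bigr),\ \exp\Bigl(-C_2\frac{n|\orb(i,j)|}{d_{ij}}\,t\Bigr)\right\}.
\]
\end{theorem}

The last display is Theorem 3.3 of \cite{SC}, with explicit constants.

\begin{proof}
Let $H_{kl}=\one(\{k,l\}\in\orb(i,j))$. Let $q\ge|\orb(i,j)|$ be the number of ones in $H$, and put $A=H/q$. The matrix $\Delta$ is constant on the support of $H$, so $\Delta_{ij}=\Tr(A\Delta)$. We have $\|A\|_F^2=1/q$. Since $H$ is symmetric with row sums at most $d_{ij}$, we also have $\|A\|\le d_{ij}/q$. Lemma~\ref{lem:test} therefore applies with
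\[
v=\frac{\psi^2}{n|\orb(i,j)|},\qquad b=\frac{\psi d_{ij}}{n|\orb(i,j)|}.
\]
As $x=\min\{t^2/v,t/b\}$, the lemma and \eqref{eq:h} give the bound $2e^{-x/8}$.

It remains to remove the factor $2$. If $x\ge8$, then $2e^{-x/8}\le e^{-x/32}$. If $x<8$, note that by \eqref{eq:chi} the standard deviation $\sigma$ of $\Delta_{ij}$ satisfies $\sigma\sqrt{x/2}\le\sqrt{vx}\le t$. Lemma~\ref{lem:small} with $y=\sqrt{x/2}$ then gives $\Prob(|\Delta_{ij}|>t)\le1-x/384\le e^{-x/384}$.
\end{proof}

\begin{corollary}\label{cor:max}
For all $t>0$,
\[
\Prob\Bigl(\max_{i,j}|\hat\Sigma_{ij}-\Sigma_{ij}|>t\Bigr)\le n_\orb\max\bigl\{\exp(-C_1n\orb t^2),\ \exp(-C_2n\orb_dt)\bigr\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:entry} to one pair from each orbit, and add the bounds.
\end{proof}

These entrywise bounds are the probabilistic input to the results on sparse model selection in \cite[Section 4]{SC}.

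\begin{remark}
The theorems of \cite{SC} concern Gaussian samples, as ours do. An extension to all sub-Gaussian vectors is mentioned there informally, but it needs further hypotheses. Indeed, multiply a standard normal vector by an independent fair choice of $0$ or $\sqrt2$. The result is exchangeable and sub-Gaussian uniformly in $p$, with $\Sigma=I$. Yet $\hat\Sigma=0$ with probability $2^{-n}$, however large $|\orb(1,1)|=p$ may be.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The spectral and entrywise gains from symmetry have a common cause. A quantity that is repeated in an invariant matrix can be read off by a test matrix of small norm. One scalar Chernoff bound then controls the entries of the error, and the same bound in a random direction controls its eigenvalues. Representation theory is needed only to count the repetitions.

\appendix
\section{The $\ell_\infty$ prefactor}\label{app}

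A two-sided tail bound with prefactor $1$ asserts that every neighborhood of zero has positive probability. A Chernoff bound cannot show this, so we prove it directly.

\begin{lemma}\label{lem:small}
Let $Z=\sum_ka_k(\xi_k^2-1)$ be a finite sum with real $a_k$ and independent standard normal $\xi_k$. Let $\sigma^2=2\sum_ka_k^2$ be its variance. Then $\Prob(|Z|\le y\sigma)\ge y^2/192$ for $0<y\le4$.
\end{lemma}

\begin{proof}
The case $\sigma=0$ is trivial, so assume $\sigma=1$. Then $\Gamma=\sum_k2a_k^2\xi_k^2$ is a convex combination of the $\xi_k^2$, so $\Ex\Gamma=1$ and $\Ex\Gamma^2\le3$. Let $F=\max\{-y,\min\{Z,y\}\}$. Integration by parts in $\xi_k$ gives
\[
\Ex[(\xi_k^2-1)F]=\Ex[\xi_k\,\partial_kF]=\Ex[2a_k\xi_k^2\,\one(|Z|\le y)].
\]
Multiplying by $a_k$ and summing over $k$, we obtain
\[
\varphi(y):=\Ex\min\{Z^2,y|Z|\}=\Ex[ZF]=\Ex[\Gamma\,\one(|Z|\le y)].
\]
The first expression shows that $\varphi(y)\ge\frac y4\varphi(4)$. The last one, with the Cauchy--Schwarz and Chebyshev inequalities, shows that
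\[
\varphi(4)\ge1-\sqrt{3\,\Prob(|Z|>4)}\ge1-\frac{\sqrt3}{4}>\frac12
\qquad\text{and}\qquad
\varphi(y)\le\sqrt{3\,\Prob(|Z|\le y)} .
\]
Hence $3\,\Prob(|Z|\le y)\ge(y/8)^2$.
\end{proof}

\end{document}
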